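\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Semi-stable solutions along submanifolds]{Sharp estimates for semi-stable solutions along submanifolds and the rectifiable part of the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate semi-stable solutions of $-\Delta u=g(u)$ near a submanifold of codimension $k$ of $\real^N$, without any symmetry assumption. In mean square along the submanifold, they behave no worse than radial solutions in $\real^k$. They are bounded if $k<10$ and $g\geq0$. For arbitrary $g$, they grow at most like $|\log r|$ if $k=10$, and at most like $r^{-k/2+\sqrt{k-1}+2}$ if $k>10$. These rates are optimal.

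It follows that the rectifiable part of the singular set of the extremal solution of $-\Delta u=\lambda f(u)$ has dimension at most $N-10$. This holds in every domain and for every positive, nondecreasing, superlinear $f$, convex or not.
\end{abstract}

\maketitle

\section{Introduction and main results}

We ask how singular a semi-stable solution of
\begin{equation}\label{eq}
-\Delta u=g(u)\quad\mbox{ in }\Omega
\end{equation}
can be along a submanifold. Here $\Omega\subset\real^N$ is open and $g\in C^1(\real)$. A solution $u\in C^2(\Omega)$ is semi-stable when
$$\int_\Omega\left(|\nabla v|^2-g'(u)v^2\right)dx\geq0$$
for all $v\in C_c^\infty(\Omega)$ or, equivalently, for all Lipschitz $v$ with compact support.

The question comes from the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\lambda f(u)\quad&\mbox{ in }\Omega,\\
u\geq0&\mbox{ in }\Omega,\\
u=0&\mbox{ on }\partial\Omega,
\end{array}\right.\eqno{(P_\lambda)}
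$$
in a smooth bounded domain, where
\begin{equation}\label{hf}
f\in C^1([0,\infty))\mbox{ is nondecreasing},\quad f(0)>0,\quad \lim_{s\to\infty}\frac{f(s)}{s}=\infty.
\end{equation}
For $\lambda$ below a finite threshold $\lambda^\ast$, problem $(P_\lambda)$ has a minimal classical solution $u_\lambda$, which is semi-stable. As $\lambda\uparrow\lambda^\ast$, these solutions increase and converge in $L^1(\Omega)$ to the extremal solution $u^\ast$ (see \cite{BV} and \cite[Prop. 5.1]{CC}).

Brezis and V\'azquez \cite{BV} asked when $u^\ast$ is bounded and what its singularities look like. For radial solutions, Cabr\'e and Capella \cite{CC} proved boundedness if $N\leq9$. Villegas \cite{V} found the exact rates in the remaining dimensions, for every $g$. A radial semi-stable $H^1$ solution grows at most like $|\log r|$ if $N=10$, and like $r^{-N/2+\sqrt{N-1}+2}$ if $N>10$. Without symmetry, the fundamental result is due to Cabr\'e, Figalli, Ros-Oton and Serra.

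\begin{theorem}[{\cite[Th. 1.2]{CFRS}}]\label{cfrs}
There are positive constants $C,\gamma,\beta$, depending only on $N$, such that every semi-stable solution $u\in C^2(B_1)$ of \eqref{eq} with $g\geq0$ satisfies
\begin{enumerate}
\item[i)] $\|\nabla u\|_{L^{2+\gamma}(B_{1/2})}\leq C\|u\|_{L^1(B_1)}$,
\item[ii)] $\|u\|_{C^\beta(\overline{B_{1/2}})}\leq C\|u\|_{L^1(B_1)}$, if $N\leq9$.
\end{enumerate}
\end{theorem}

For $N\geq10$, Peng, Zhang and Zhou \cite{PZZ} obtained the optimal BMO and Morrey estimates. Huang, Zhou and Zou \cite{HZZ} have recently extended the H\"older, BMO and Morrey estimates to sign-changing nonlinearities.

These results concern the growth of $u$ around one point. A different matter is the size of the singular set
$$\Sigma(u)=\{x\in\Omega:\ u\mbox{ is unbounded in every neighborhood of }x\}.$$
Adding dummy variables to a singular solution in $\real^{10}$ gives a singular set of dimension $N-10$, so the natural guess is $\dim\Sigma(u)\leq N-10$ (throughout, $\dim$ is Hausdorff dimension). Wang \cite{W} proved this for $f(u)=e^u$. Figalli and Franceschini \cite{FF} have obtained dimension bounds for convex nonlinearities, which depend on the behavior of $f$ at infinity. For a general $f$ there is no scaling invariance, and the usual dimension reduction is not available. As far as we know, it had not even been excluded that $u^\ast$ blows up along a smooth submanifold of dimension $N-9$.

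We prove the bound $N-10$ for the rectifiable part of the singular set, with no convexity or asymptotic condition on the nonlinearity. The result is local. Let $\mathcal S(\Omega)$ be the set of $L^1_{loc}(\Omega)$ limits of semi-stable solutions $u_j\in C^2(\Omega)$ of $-\Delta u_j=g_j(u_j)$, where $0\leq g_j\in C^1(\real)$ and $\sup_jg_j$ is bounded on bounded sets. Extending $f$ to a nonnegative function in $C^1(\real)$, we see that $u^\ast\in\mathcal S(\Omega)$.

\begin{theorem}\label{singular}
Let $N\geq10$ and $u\in\mathcal S(\Omega)$. For instance, $u$ may be the extremal solution of $(P_\lambda)$ with $f$ satisfying \eqref{hf}. There is $\alpha>0$, depending only on $N$, such that
$$\dim\left(\Sigma(u)\cap M\right)\leq d-2\alpha$$
for every $C^1$ submanifold $M\subset\Omega$ of dimension $d\geq N-9$. In particular:
\begin{enumerate}
\item[i)] If $d>N-10$, every $d$-rectifiable subset of $\Sigma(u)$ has zero $\mathcal H^d$ measure.
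\item[ii)] If $\Sigma(u)$ is a countable union of $C^1$ submanifolds, then $\dim\Sigma(u)\leq N-10$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number $N-10$ is attained in $\mathcal S(\Omega)$ for every $N\geq10$ (see Section \ref{tres}). We do not prove that $\dim\Sigma(u)\leq N-10$ in general. Theorem \ref{singular} shows that this inequality can fail only through a purely unrectifiable set.
\end{remark}

Theorem \ref{singular} rests on a priori estimates in which the codimension of $M$ plays the role that the dimension plays in \cite{V}. Let $M\subset\Omega$ be an embedded submanifold of codimension $k$, let $K\subset M$ be compact, and let $\Omega'$ be open with $K\subset\Omega'\Subset\Omega$. We write
$$K_r=\{x:\ \dist(x,K)<r\},\qquad \bar u_r(p)=\frac1{|B_r|}\int_{B_r(p)}u\,dx,$$
and take the norm of $L^2(K)$ with respect to $\mathcal H^{N-k}$. In the next two theorems, $\alpha\in(0,1/4]$ depends only on $N$, while $C$ and $r_0\in(0,1/2)$ depend only on $N$, $M$, $K$ and $\Omega'$.

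\begin{theorem}\label{principal}
Let $g\in C^1(\real)$, let $u\in C^2(\Omega)$ be a semi-stable solution of \eqref{eq}, and let $0<r\leq r_0$.
\begin{enumerate}
\item[i)] If $k<10$, $M$ is $C^1$ and $g\geq0$, then
$$\|u\|_{L^2(K)}+r^{-\alpha}\|u-\bar u_r\|_{L^2(K)}\leq C\|u\|_{H^1(\Omega')}.$$
\item[ii)] If $k=10$ and $M$ is $C^3$, then
$$\|\bar u_r\|_{L^2(K)}\leq C\|u\|_{H^1(\Omega')}\,|\log r|.$$
\item[iii)] If $k>10$ and $M$ is $C^3$, then
$$\|\bar u_r\|_{L^2(K)}\leq C\|u\|_{H^1(\Omega')}\,r^{-k/2+\sqrt{k-1}+2}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{gradient}
Let $g$, $u$ and $r$ be as in Theorem \ref{principal}.
\begin{enumerate}
\item[i)] If $k<10$, $M$ is $C^1$ and $g\geq0$, then
$$\int_{K_r}|\nabla u|^2\,dx\leq C\|\nabla u\|_{L^2(\Omega')}^2\,r^{k-2+2\alpha}.$$
\item[ii)] If $k\geq10$ and $M$ is $C^3$, then
$$\int_{K_r}|\nabla u|^2\,dx\leq C\|\nabla u\|_{L^2(\Omega')}^2\,r^{2\sqrt{k-1}+2}.$$
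\end{enumerate}
\end{theorem}

\begin{remark}
When $M$ is a point, these are estimates of the kind proved in \cite{V,CFRS,PZZ,HZZ}, and we claim no novelty in that case. For $k<N$ they improve on what those estimates give at each point of $M$. For example, in $\real^{100}$ a semi-stable solution may grow faster than $r^{-38}$ at a point. Yet, if $g\geq0$, its trace on any $C^1$ submanifold of dimension $91$ is locally in $L^2$.
\end{remark}

We test the semi-stability with $Z\cdot\nabla u$ times a power of $|Z|$, where $Z$ is essentially the position vector normal to $M$. For $M$ a point this is the test function of \cite{CFRS}, and we truncate the power as in \cite{V}. Test functions adapted to a cylindrical symmetry of the solution appear in \cite{CR}.

The resulting inequality controls only derivatives normal to $M$. If $M$ is not flat, however, the errors contain the full gradient, and for a $C^1$ submanifold they have the same order as the main term. The main point is therefore to show that tangential derivatives cannot concentrate near $M$ unless the normal ones do. This is done in Lemmas \ref{invariance}, \ref{local} and \ref{reverse}. The first of them combines the inequality of Sternberg and Zumbrun \cite{SZ} with a truncation in the manner of \cite{BG}. The compactness step in the second adapts \cite[Lem. 3.1]{CFRS}.

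Section \ref{dos} contains the proofs of Theorems \ref{gradient}, \ref{principal} and \ref{singular}, in this order. In Section \ref{tres} we check that the exponents and the dimension $N-10$ cannot be improved.

\section{Proof of the main results}\label{dos}

In the lemmas of this section, $C$ depends only on $N$, and any further dependence is shown by subscripts. Classical solutions of \eqref{eq} belong to $W^{3,p}_{loc}$ for all $p<\infty$, and $\Delta u_{x_i}=-g'(u)u_{x_i}$. Translations, rotations and dilations of the variable, and affine increasing changes of the unknown, preserve semi-stability and the sign of $g$.

Our first lemma says that if $v_e$ is small, then the energy density is almost invariant in the direction $e$, whatever $g$ is.

\begin{lemma}\label{invariance}
Let $v\in C^2(B_2)\cap H^1(B_2)$ be a semi-stable solution of \eqref{eq}, $e$ a unit vector and $\zeta\in C_c^1(B_1)$. Then
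$$\left|\int|\nabla v|^2\,\partial_e\zeta\,dx\right|\leq C\|\zeta\|_{C^1}\|\nabla v\|_{L^2(B_2)}^{5/3}\|v_e\|_{L^2(B_1)}^{1/3}.$$
\end{lemma}

\noindent{\bf Proof.} We may assume $\|\nabla v\|_{L^2(B_2)}=1$. Put $m=\|v_e\|_{L^2(B_1)}\leq1$ and $W=(|\nabla v|^2+\sigma^2)^{1/2}$, with $\sigma>0$ so small that
$$\int_{B_2}W^2\leq2,\qquad\sigma^2\int_{B_{3/2}}|g'(v)|\leq1.$$
Let $\nu=\nabla v/W$, $q=v_e/W$ and $A^2=|D^2v|^2-|\nabla W|^2$. Since $(\nu,\sigma/W)$ is a unit vector of $\real^{N+1}$,
$$A^2=W^2|D(\nu,\sigma/W)|^2\geq W^2|D\nu|^2\geq W^2|\nabla q|^2.$$
From $W\Delta W=A^2-g'(v)|\nabla v|^2$ we get
\begin{equation}\label{two}
W\left(\Delta W+g'(v)W\right)=A^2+\sigma^2g'(v),\quad
\dv(W^2\nabla q)=-q\left(A^2+\sigma^2g'(v)\right).
\end{equation}

Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_1$. Using $W\eta$ in the definition of semi-stability, together with the first identity in \eqref{two}, gives
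$$\int A^2\eta^2\leq\int W^2|\nabla\eta|^2+1\leq C.$$
For $\tau>0$, let $q_\tau=\max\{-\tau,\min\{q,\tau\}\}$. We multiply the second identity by $q_\tau\eta^2$ and integrate:
$$\int_{\{|q|<\tau\}}W^2|\nabla q|^2\eta^2\leq\tau\int\left(A^2+\sigma^2|g'(v)|\right)\eta^2+2\tau\int WA\,\eta|\nabla\eta|\leq C\tau.$$
On the set $\{|q|\geq\tau\}$ we have $W\leq|v_e|/\tau$. Hence, by Cauchy--Schwarz,
$$\int_{B_1}W^2|\nabla q|\leq C\tau^{1/2}+Cm/\tau.$$
Taking $\tau=m^{2/3}$ (or letting $\tau\to0$ if $m=0$), this integral is at most $Cm^{1/3}$. Finally,
$$\dv\left(|\nabla v|^2e-v_e\nabla v\right)=\nabla v\cdot\nabla v_e-v_e\Delta v=W^2\left(\nu\cdot\nabla q-q\dv\nu\right),$$
and the last expression is bounded in absolute value by $W^2|\nabla q|+\sqrt N|v_e|A$. Multiplying by $\zeta$ and integrating by parts, we obtain
$$\left|\int|\nabla v|^2\partial_e\zeta\right|\leq C\|\zeta\|_{C^1}(m+m^{1/3}).\qed$$

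\medskip

From now on we write $x=(z,y)\in\real^k\times\real^{N-k}$, with $3\leq k\leq N$. If $k=N$, the variable $y$ is simply omitted.

\begin{lemma}\label{local}
Let $v$ be as in Lemma \ref{invariance} and $0<\theta\leq1/4$. The inequality
\begin{equation}\label{loc}
\int_{B_{1/2}\cap\{|z|<\theta\}}|\nabla v|^2\leq3(4\theta)^k\int_{B_2}|\nabla v|^2+C_\theta\int_{B_2}G
\end{equation}
holds with $G=|\nabla_zv|^2$. If $g\geq0$, it also holds with $G=(z\cdot\nabla_zv)^2$.
\end{lemma}

\noindent{\bf Proof.} Take smooth functions $b(z)$ and $c(y)$ with values in $[0,1]$. We require that $b=1$ for $|z|\leq1$, $b=0$ for $|z|\geq2$, $c=1$ for $|y|\leq1/2$ and $c=0$ for $|y|\geq3/4$. Then
$$b(z/\theta)c(y)-(4\theta)^kb(4z)c(y)=\dv_z\left(\theta^kc(y)\int_\theta^{1/4}s^{-k-1}b(z/s)\,z\,ds\right),$$
and the field in parentheses has compact support in $B_1$. We apply Lemma \ref{invariance} to each of its components and use Young's inequality. This gives
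\begin{equation}\label{loc1}
\int_{B_{1/2}\cap\{|z|<\theta\}}|\nabla v|^2\leq2(4\theta)^k\int_{B_2}|\nabla v|^2+C_\theta\int_{B_1}|\nabla_zv|^2,
\end{equation}
which proves the first assertion.

For the second one it suffices to show that, if $g\geq0$, then for every $\delta>0$
\begin{equation}\label{loc2}
\int_{B_1}|\nabla_zv|^2\leq\delta\int_{B_2}|\nabla v|^2+C_\delta\int_{B_2}(z\cdot\nabla_zv)^2.
\end{equation}
If this fails, there are semi-stable solutions $v_j$, with nonnegative nonlinearities and zero mean in $B_2$, such that
$$\int_{B_2}|\nabla v_j|^2=1,\qquad\int_{B_1}|\nabla_zv_j|^2\geq\delta,\qquad\int_{B_2}(z\cdot\nabla_zv_j)^2\to0.$$
A subsequence converges weakly in $H^1(B_2)$ to a superharmonic function $v$ with $z\cdot\nabla_zv=0$. The functions $-\Delta v_j\geq0$ are bounded in $L^1_{loc}(B_2)$, so $\nabla v_j\to\nabla v$ in $L^1(B_1)$. By Theorem \ref{cfrs} i) and interpolation, the convergence holds in $L^2(B_1)$. Hence $\int_{B_1}|\nabla_zv|^2\geq\delta$.

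Take $0\leq\phi\in C_c^\infty(\{|y|<1\})$ and define, for $|z|<1$,
$$V(z)=\int v\phi\,dy,\qquad V_1(z)=\int v\Delta\phi\,dy.$$
Both functions are homogeneous of degree zero, and $-\Delta V\geq V_1$. Testing with $\psi(z/s)$, where $0\leq\psi\in C_c^\infty(\{|z|<1\})$ and $0<s<1$, we find
$$s^{k-2}\int\nabla V\cdot\nabla\psi\geq s^k\int V_1\psi.$$
Letting $s\to0$ shows that $V$ is superharmonic. By homogeneity, its lower semicontinuous representative attains its minimum over $\{0<|z|<1\}$ on the sphere $\{|z|=1/2\}$. Thus $V$ is constant. Since $\phi$ is arbitrary, $\nabla_zv=0$ in $B_1$, a contradiction. \qed

\medskip

We now describe the vector fields used in the test functions. Let $M=\{z=\Gamma_0(y)\}$, where $\Gamma_0:\real^{N-k}\to\real^k$ is $1$-Lipschitz and $\Gamma_0(0)=0$. Let $P_0(z,y)=(z,0)$ and $0<\varepsilon\leq1/2$. A Lipschitz field $Z:B_8\to\real^N$ is called \emph{$\varepsilon$-adapted} to $M$ if it vanishes on $M$, is $C^2$ outside $M$, and satisfies there
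\begin{equation}\label{adapted}
PZ=Z,\qquad|DZ-P_0|\leq\varepsilon,\qquad|DZ-P|+|Z|\,|D^2Z|\leq\omega\leq\varepsilon,
\end{equation}
for some function $\omega(x)$ and some continuous field $P(x)$ of orthogonal projections of rank $k$. We put $\rho=|Z|$. The second condition implies
\begin{equation}\label{close}
|Z(x)-P_0(x-p)|\leq\varepsilon|x-p|\qquad\forall p\in M\cap B_8,\ x\in B_8.
\end{equation}
Consequently, in $B_2$ we have $\frac12|z-\Gamma_0(y)|\leq\rho\leq2\dist(x,M)$. In particular $\rho\geq\frac12\dist(x,M)$ there, and $|B_2\cap\{\rho<r\}|\leq Cr^k$.

We use two such fields.
\begin{enumerate}
\item[(A)] Suppose that $\Gamma_0$ has Lipschitz constant $\varepsilon'$. Let $\{\phi_Q\}$ be a Whitney partition of unity of $\real^N\setminus M$, and let $(z_Q,y_Q)\in M$ be a point nearest to the cube $Q$. The function $\Gamma=\sum_Q\phi_Qz_Q$ extends continuously to $M$ by $\Gamma(z,y)=z$. It satisfies $|D\Gamma|+\dist(x,M)|D^2\Gamma|\leq C\varepsilon'$ (see \cite[Ch. VI]{St}). If $\varepsilon'$ is small enough, $Z=(z-\Gamma(x),0)$ is $\varepsilon$-adapted, with $P=P_0$.

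\item[(B)] Suppose that $\|\Gamma_0\|_{C^3}$ is small enough. The nearest point projection $\pi$ onto $M$ is then $C^2$ in $B_8$. Let $Z=x-\pi(x)$, and let $P(x)$ project onto the normal space of $M$ at $\pi(x)$. Then $Z$ is $\varepsilon$-adapted, and in addition we may take $\omega\leq\rho$.
\end{enumerate}

In the next three statements, $Z$ is $\varepsilon$-adapted and $u\in C^2(B_2)\cap H^1(B_2)$ is a semi-stable solution of \eqref{eq}. We fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$, and set
$$E=\int_{B_2}|\nabla u|^2dx,\qquad d\mu=\chi^{2N}dx,\qquad u_\rho=\frac{Z\cdot\nabla u}{\rho},\qquad t=\frac{\rho|\nabla\chi|}{\chi}.$$
Since $PZ=Z$, we have $u_\rho^2\leq|P\nabla u|^2$.

\begin{lemma}\label{essential}
For $0\leq a\leq k$ and $r>0$,
\begin{multline}\label{basic}
\frac{k-2}{r^a}\int_{\{\rho<r\}}|P\nabla u|^2d\mu+\int_{\{\rho\geq r\}}\left((k-2-a)|P\nabla u|^2+\Big(2a-\frac{a^2}4\Big)u_\rho^2\right)\frac{d\mu}{\rho^a}\\
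\leq C\int(\omega+t+t^2)|\nabla u|^2\frac{d\mu}{\rho^a}.
\end{multline}
\end{lemma}

\noindent{\bf Proof.} Let $\varphi=Z\cdot\nabla u$. Let $\eta$ be Lipschitz with compact support in $B_2\setminus M$, and put $\zeta=\eta^2$. We sum over repeated indices and write $u_l$, $u_{lj}$ for derivatives. Since
$$\Delta\varphi+g'(u)\varphi=2\partial_jZ_l\,u_{lj}+\Delta Z\cdot\nabla u,$$
the test function $\varphi\eta$ yields
$$\int\zeta Z_i\,\partial_jZ_l\;2u_iu_{lj}+\int\zeta\varphi\,\Delta Z\cdot\nabla u\leq\int\varphi^2|\nabla\eta|^2.$$
We insert the identity
$$2u_iu_{lj}=\partial_l(u_iu_j)+\partial_j(u_iu_l)-\partial_i(u_lu_j)$$
and integrate by parts. We then replace $DZ$ by $P$ and discard the terms containing $D^2Z$. By \eqref{adapted}, the error is pointwise at most $C\omega(\zeta+\rho|\nabla\zeta|)|\nabla u|^2$. Each of the first two terms of the identity contributes $-\varphi\nabla\zeta\cdot P\nabla u-\zeta|P\nabla u|^2$. The third contributes $(k\zeta+Z\cdot\nabla\zeta)|P\nabla u|^2$. Therefore
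\begin{multline}\label{general}
\int\Big(\big((k-2)\zeta+Z\cdot\nabla\zeta\big)|P\nabla u|^2-2\varphi\nabla\zeta\cdot P\nabla u-\varphi^2|\nabla\eta|^2\Big)\\
\leq C\int\omega\,(\zeta+\rho|\nabla\zeta|)|\nabla u|^2.
\end{multline}

All these integrands are bounded by $C(\eta^2+\rho^2|\nabla\eta|^2)|\nabla u|^2$. If we cut $\eta$ off in $\{\rho<\sigma\}$ at scale $\sigma$ and let $\sigma\to0$, we see that \eqref{general} holds for every Lipschitz $\eta$ with compact support in $B_2$.

Now take $\eta=\max\{\rho,r\}^{-a/2}\chi^N$. Since $\nabla\rho=Z/\rho+O(\omega)$, we have
$$\frac{\rho\nabla\eta}{\eta}=-\frac a2\,\frac Z\rho+O(\omega+t)\ \mbox{ in }\{\rho>r\},\qquad\frac{\rho\nabla\eta}{\eta}=O(t)\ \mbox{ in }\{\rho<r\}.$$
Also $\zeta\leq\chi^{2N}\rho^{-a}$. Substituting in \eqref{general} gives \eqref{basic}. \qed

\medskip

The next lemma recovers the full gradient from the terms on the left of \eqref{basic}.

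\begin{lemma}\label{reverse}
There are $\varepsilon_N,\tau\in(0,1/4)$ and $C_1$, depending only on $N$ and $k$, with the following property. Assume $\varepsilon\leq\varepsilon_N$. Let $H=|P\nabla u|^2$; if $g\geq0$, the choice $H=u_\rho^2$ is also allowed. Put
$$T(r)=\int_{\{\rho<r\}}|\nabla u|^2d\mu,\qquad S(r)=\int_{\{\rho<r\}}H\,d\mu.$$
Then, for some $r_\chi\in(0,1)$ independent of $u$:
\begin{enumerate}
\item[i)] $T(\tau r)\leq\tau^{k-1/2}T(r)+C_1S(r)+C_\chi r^{2N}E$ for $0<r\leq r_\chi$.
\item[ii)] $\displaystyle\int|\nabla u|^2\frac{d\mu}{\rho^a}\leq C_1\int H\frac{d\mu}{\rho^a}+C_\chi E$ for $1\leq a\leq k-1$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} i) Let $\theta\in(0,1/4]$, to be chosen, and assume $\varepsilon\leq\theta$. Take $p=(z_0,y_0)\in M$ and $s>0$ with $B_{2s}(p)\subset B_2$. In this ball $\rho<4s$. By \eqref{adapted} and \eqref{close} we also have there
$$|\nabla_zu|^2\leq2|P\nabla u|^2+8\varepsilon^2|\nabla u|^2,\qquad
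\frac{\big((z-z_0)\cdot\nabla_zu\big)^2}{s^2}\leq32u_\rho^2+8\varepsilon^2|\nabla u|^2.$$
Moreover, if $x\in B_{s/2}(p)$ and $\rho(x)<\theta s/2$, then $|z-z_0|<\theta s$. Hence Lemma \ref{local}, rescaled, gives
\begin{equation}\label{ball}
\int_{B_{s/2}(p)\cap\{\rho<\theta s/2\}}|\nabla u|^2\leq\left(C\theta^k+C_\theta\varepsilon^2\right)\int_{B_{2s}(p)}|\nabla u|^2+C_\theta\int_{B_{2s}(p)}H.
\end{equation}

Let $s<\frac13\dist(\supp\chi,\partial B_2)$, and let $\{p_i\}$ be a maximal $s/4$-separated subset of $M$. The balls $B_{s/2}(p_i)$ cover $B_2\cap\{\rho<\theta s/2\}$, and the balls $B_{2s}(p_i)$ have bounded overlap. We keep the indices for which $B_{s/2}(p_i)$ meets $\supp\chi$, so that $B_{2s}(p_i)\subset B_2$.

On each $B_{2s}(p_i)$, either $\sup\chi\leq2\inf\chi$ or $\sup\chi\leq8s\|\nabla\chi\|_\infty$. In the first case we multiply \eqref{ball} by $\sup\chi^{2N}$. In the second case we just use $\chi^{2N}\leq C_\chi s^{2N}$. Summing over $i$,
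$$T(\theta s/2)\leq\left(C\theta^k+C_\theta\varepsilon^2\right)T(4s)+C_\theta S(4s)+C_\chi s^{2N}E.$$
Put $r=4s$ and $\tau=\theta/8$. We choose first $\theta$ and then $\varepsilon_N$ so that $C\theta^k+C_\theta\varepsilon_N^2\leq\tau^{k-1/2}$. This proves i).

ii) The integral
$$I=\int|\nabla u|^2\frac{d\mu}{\rho^a}=a\int_0^\infty T(r)r^{-a-1}dr$$
is finite, because $\nabla u$ is bounded on $\supp\chi$ and $a<k$. We multiply i) by $ar^{-a-1}$ and integrate over $(0,r_\chi)$. Since $T\leq E$, we get
$$\tau^aI\leq\tau^{k-1/2}I+C_1\int H\frac{d\mu}{\rho^a}+C_\chi E.$$
As $\tau^a-\tau^{k-1/2}\geq\tau^k/2$, statement ii) follows after enlarging $C_1$. \qed

\begin{proposition}\label{tubes}
There are $\varepsilon>0$ and $\alpha\in(0,1/4]$, depending only on $N$, such that the following holds for $\varepsilon$-adapted fields and all $r>0$.
\begin{enumerate}
\item[i)] If $k=9$ and $g\geq0$, then $T(r)\leq C_\chi E\,r^{7+2\alpha}$.
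\item[ii)] If $k\geq10$ and $\omega\leq\rho$, then $T(r)\leq C_\chi E\,r^{2\sqrt{k-1}+2}$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Let $1\leq a\leq k-1$, $\delta\in(0,1)$ and $I=\int|\nabla u|^2\rho^{-a}d\mu<\infty$. Where $t\leq\delta/2$ we have $t+t^2\leq\delta$. Elsewhere $\chi\leq C_{\chi,\delta}\rho$, so that
$$\chi^{2N}\rho^{-a}(t+t^2)\leq C_{\chi,\delta}\rho^{2N-a}\leq C_{\chi,\delta}.$$
Dropping the first term of \eqref{basic} and letting $r\to0$, we obtain
\begin{equation}\label{limit}
\int\left((k-2-a)|P\nabla u|^2+\Big(2a-\frac{a^2}4\Big)u_\rho^2\right)\frac{d\mu}{\rho^a}\leq C(\varepsilon+\delta)I+C_{\chi,\delta}E.
\end{equation}

$\bullet$ Let $k=9$ and $a=7+2\alpha$, with $0<\alpha\leq1/4$. Then $k-2-a=-2\alpha$ and $2a-a^2/4\geq1/2$. By \eqref{limit} and Lemma \ref{reverse} ii) with $H=u_\rho^2$,
$$I\leq2C_1\big(2\alpha+C(\varepsilon+\delta)\big)I+C_{\chi,\delta}E.$$
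If $\alpha$, $\varepsilon$ and $\delta$ are small in terms of $N$, we get $I\leq C_\chi E$. Since $T(r)\leq r^aI$, this proves i).

$\bullet$ Let $k\geq10$ and $a^\ast=2\sqrt{k-1}+2$. Then
\begin{equation}\label{root}
k-2-a^\ast\geq0,\qquad(k-2-a^\ast)+2a^\ast-\frac{(a^\ast)^2}4=0.
\end{equation}
We first take $a=a^\ast-1$. In this case $k-2-a\geq1$ and
$$(k-2-a)+2a-\frac{a^2}4=\sqrt{k-1}-\frac14\geq1.$$
Since $0\leq u_\rho^2\leq|P\nabla u|^2$, the expression in parentheses in \eqref{limit} is at least $|P\nabla u|^2$. Lemma \ref{reverse} ii) with $H=|P\nabla u|^2$ gives $I\leq C_\chi E$ as before, with $\varepsilon$ independent of $\chi$. We apply this to a cut-off function equal to $1$ on $\supp\chi$, and obtain
\begin{equation}\label{almost}
\int_{\supp\chi}|\nabla u|^2\rho^{1-a^\ast}dx\leq C_\chi E.
\end{equation}

Next we use \eqref{basic} with $a=a^\ast$. By \eqref{root}, its second integral is nonnegative. Since $\omega\leq\rho$, we have $\chi^{2N}(\omega+t+t^2)\leq C_\chi\rho$, so its right-hand side is controlled by \eqref{almost}. Thus $S(r)\leq C_\chi Er^{a^\ast}$.

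Let $r_i=\tau^ir_\chi$ and $m_i=T(r_i)/r_i^{a^\ast}$. As $a^\ast\leq k-2$, Lemma \ref{reverse} i) gives $m_{i+1}\leq\tau m_i+C_\chi E$. Hence $m_i\leq C_\chi E$ for all $i$. Since $T$ is nondecreasing and $T\leq E$, statement ii) follows. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{gradient}.} Suppose first that $k\geq9$, and fix a point of $K$. After a rigid motion and a large dilation, this point is the origin, $B_2\subset\Omega'$, and $M\cap B_2$ is contained in a graph $\{z=\Gamma_0(y)\}$ with $\Gamma_0(0)=0$. We may take $\Gamma_0$ defined on all of $\real^{N-k}$, with Lipschitz constant as small as we wish. If $M$ is $C^3$, we may also make $\|\Gamma_0\|_{C^3}$ as small as we wish.

We apply Proposition \ref{tubes} with $\chi=1$ in $B_1$, using the field (A) if $k=9$ and the field (B) if $k\geq10$. Since $K_r\cap B_{1/2}\subset\{\rho<2r\}$ for small $r$, we obtain the desired bound for the integral over $K_r\cap B_{1/2}$. Finitely many such neighborhoods cover $K_{r_0}$ if $r_0$ is small.

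If $k<9$, we regard $u$ as a function on $\Omega\times\real^{9-k}$. It is semi-stable by Fubini's theorem, and $M\times\{0\}$ has codimension $9$. The $2r$-neighborhood of $K\times\{0\}$ contains $K_r\times B_r$. The case already proved gives
$$r^{9-k}\int_{K_r}|\nabla u|^2\leq C\|\nabla u\|_{L^2(\Omega')}^2\,r^{7+2\alpha},$$
which is i). We let $\alpha$ be the smallest of the finitely many exponents obtained in this way. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{principal}.} By Poincar\'e's inequality,
\begin{equation}\label{poincare}
|\bar u_r(p)-\bar u_{r/2}(p)|^2\leq Cr^{2-N}\int_{B_r(p)}|\nabla u|^2.
\end{equation}
We integrate over $p\in K$ and use that $\mathcal H^{N-k}(K\cap B_r(x))\leq Cr^{N-k}$ for all $x$. By Theorem \ref{gradient},
$$\|\bar u_r-\bar u_{r/2}\|_{L^2(K)}\leq C\left(r^{2-k}\int_{K_r}|\nabla u|^2\right)^{1/2}\leq C\|\nabla u\|_{L^2(\Omega')}\,r^\kappa,$$
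where $\kappa=\alpha$ if $k<10$, and $\kappa=-k/2+\sqrt{k-1}+2$ if $k\geq10$. Also $\|\bar u_r\|_{L^2(K)}\leq C\|u\|_{L^2(\Omega')}$ for $r_0/2\leq r\leq r_0$, if $r_0$ is small. It remains to sum over dyadic scales. If $k<10$, then $\kappa>0$ and the series converges, giving i). If $k=10$, then $\kappa=0$ and there are $O(|\log r|)$ terms, giving ii). If $k>10$, then $\kappa<0$ and the sum is comparable to its last term, giving iii). \qed

\medskip

To pass from these estimates to the singular set, we need to know that a solution is infinite at each of its singular points. Every $u\in\mathcal S(\Omega)$ is superharmonic. We use its lower semicontinuous representative $u(x)=\lim_{r\to0}\bar u_r(x)\in(-\infty,\infty]$. For convex nonlinearities, $\varepsilon$-regularity theorems can be found in \cite{FF}.

\begin{lemma}\label{epsreg}
Let $N\geq3$ and $u\in\mathcal S(\Omega)$. If $u(x_0)<\infty$, then $u$ is bounded near $x_0$.
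\end{lemma}

\noindent{\bf Proof.} We claim that there are $\theta,\delta\in(0,1/4)$ and $C_2\geq1$, depending only on $N$, with the following property. Let $v\in C^2(B_1)$ be a semi-stable solution of $-\Delta v=h(v)$, where $h\geq0$ in $\real$ and $h\leq\delta$ in $[-1/\delta,1/\delta]$. If the mean of $|v|$ in $B_1$ is at most $1$, then the mean of $|v-b|$ in $B_\theta$ is at most $1/2$, for some $b$ with $|b|\leq C_2$.

Indeed, $\|v\|_{H^1(B_{1/2})}\leq C$ by Theorem \ref{cfrs} i). Multiplying the equation by $|v|$ times a cut-off function gives $\int_{B_{1/4}}h(v)|v|\leq C$. Since $h(v)\leq\delta+\delta h(v)|v|$, it follows that $\int_{B_{1/4}}h(v)\leq C\delta$. Let $v_1$ be the Newtonian potential of the restriction of $h(v)$ to $B_{1/4}$. Then $\|v_1\|_{L^1(B_1)}\leq C\delta$, and $v_0=v-v_1$ is harmonic in $B_{1/4}$ with $\|v_0\|_{L^1(B_{1/4})}\leq C$. Put $b=v_0(0)$. For $\theta\leq1/8$, the mean of $|v-b|$ in $B_\theta$ is at most $C\theta+C\delta\theta^{-N}$. Choosing first $\theta$ and then $\delta$ proves the claim.

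Let $u_j,g_j$ be as in the definition of $\mathcal S(\Omega)$. Put
$$b_0=u(x_0),\qquad L=\sup_j\sup_{|s-b_0|\leq2}g_j(s),\qquad A_0=\min\{\delta,1/(2C_2)\}.$$
By lower semicontinuity and $\bar u_r(x_0)\to b_0$, the mean of $|u-b_0|$ in $B_r(x_0)$ tends to zero with $r$. So we can fix $R$ with $B_{2R}(x_0)\Subset\Omega$ and $R^2L\leq\delta A_0$, such that the mean of $|u-b_0|$ in $B_{2R}(x_0)$ is less than $2^{-N}A_0$. The same bound holds for $u_j$ if $j$ is large.

Fix such a $j$ and $x\in B_R(x_0)$, and let $R_i=\theta^iR$ and $A_i=2^{-i}A_0$. We construct numbers $b_i$ with $|b_{i+1}-b_i|\leq C_2A_i$, such that the mean of $|u_j-b_i|$ in $B_{R_i}(x)$ is at most $A_i$. This bound holds for $i=0$. Given $b_0,\dots,b_i$, we have $|b_i-b_0|\leq1$. The function $v=(u_j(x+R_i\,\cdot)-b_i)/A_i$ has nonlinearity
$$h(s)=\frac{R_i^2}{A_i}\,g_j(b_i+A_is)\leq\frac{R^2L}{A_0}\leq\delta\qquad\mbox{for }|s|\leq1/\delta.$$
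The claim then provides $b_{i+1}=b_i+A_ib$. Since $b_i\to u_j(x)$, we conclude that $|u_j-b_0|\leq1$ in $B_R(x_0)$. We finish by letting $j\to\infty$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{singular}.} It suffices to consider a compact subset $K$ of an embedded piece of $M$. Its codimension is $k=N-d\leq9$. By Theorem \ref{cfrs} i), the approximating solutions $u_j$ are bounded in $H^1_{loc}(\Omega)$. Hence Theorem \ref{gradient} i) and weak lower semicontinuity give, for small $r$,
\begin{equation}\label{tubeu}
\int_{K_r}|\nabla u|^2\leq Cr^{k-2+2\alpha},
\end{equation}
where now $C$ may depend on $u$ and $K$. For large $i$, let $r_i=2^{-i}$ and
$$F_i=\left\{p\in K:\ r_i^{2-N}\int_{B_{r_i}(p)}|\nabla u|^2\geq i^{-4}\right\}.$$
Suppose that $p\in K$ belongs to only finitely many $F_i$. Then \eqref{poincare} shows that $\bar u_{r_i}(p)$ converges to a finite limit, and $p\notin\Sigma(u)$ by Lemma \ref{epsreg}. Thus
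$$\Sigma(u)\cap K\subset\bigcap_m\bigcup_{i\geq m}F_i.$$

Take a maximal $r_i$-separated subset of $F_i$, with $n_i$ points. The balls of radius $r_i$ centered at these points cover $F_i$, lie in $K_{r_i}$ and have bounded overlap. By \eqref{tubeu},
$$n_i\,i^{-4}r_i^{N-2}\leq Cr_i^{k-2+2\alpha},\qquad\mbox{that is,}\qquad n_i\leq Ci^4r_i^{2\alpha-d}.$$
For $s>d-2\alpha$ the series $\sum_in_ir_i^s$ converges, and so $\mathcal H^s(\Sigma(u)\cap K)=0$. This proves the dimension bound.

A $d$-rectifiable set is covered, up to an $\mathcal H^d$-null set, by countably many $C^1$ submanifolds of dimension $d$ \cite[3.2.29]{F}. This gives i). By the dimension bound, $\Sigma(u)$ contains no $C^1$ submanifold of dimension $d\geq N-9$, which gives ii). \qed

\section{A family of singular semi-stable solutions}\label{tres}

Our results are optimal for every $N\geq10$ and every codimension $k\geq10$. This is shown by the classical radial examples, with dummy variables added.

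\begin{proposition}\label{family}
Let $10\leq k\leq N$, $\Omega=\{(z,y):|z|<1\}$ and $M=\{z=0\}$. Define
$$u=-2\log|z|\ \mbox{ if }k=10,\qquad u=|z|^{-k/2+\sqrt{k-1}+2}-1\ \mbox{ if }k>10.$$
Then $u\in\mathcal S(\Omega)$ and $\Sigma(u)=M$. Moreover, none of the functions of $r$ in Theorem \ref{principal} ii), iii) and Theorem \ref{gradient} ii) can be replaced by one of smaller order as $r\to0$.
\end{proposition}

\noindent{\bf Proof.} By \cite{BV}, as a function of $z$, $u$ is the extremal solution in the unit ball of $\real^k$. The nonlinearity is $f(s)=e^s$ if $k=10$, and $f(s)=(1+s)^p$ with
$$p=\frac{k-2\sqrt{k-1}}{k-2\sqrt{k-1}-4}$$
if $k>10$. The corresponding minimal solutions $u_\lambda(z)$ are semi-stable in $\Omega$ and converge to $u$ in $L^1_{loc}(\Omega)$. Hence $u\in\mathcal S(\Omega)$, and clearly $\Sigma(u)=M$.

By Theorem \ref{cfrs} i), the $u_\lambda$ are bounded in $H^1_{loc}(\Omega)$, so any improvement of the estimates would be inherited by $u$. Let $K=M\cap\overline{B_1}$. For small $r$,
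$$\int_{K_r}|\nabla u|^2\geq c\,r^{2\sqrt{k-1}+2}$$
with $c>0$, and $\bar u_r$ is bounded below on $K$ by the value of $u$ at $|z|=r$. This rules out any such improvement. \qed

\begin{remark}
The case $k=10$ shows that $N-10$ is the best possible number in Theorem \ref{singular}, and that Theorem \ref{principal} i) fails in codimension $10$. Placing $M$ inside a plane of dimension $N-9$ shows two further facts. The exponent in Theorem \ref{singular} must satisfy $2\alpha\leq1$, and $L^2(K)$ cannot be replaced by $L^\infty(K)$ in Theorem \ref{principal} i) when $N\geq10$.
\end{remark}

\end{document}
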